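\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Filling in the fibers]{Maps between circle bundles: Fiber-preserving representatives by filling in the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{55M25, 55R10}
\keywords{Circle bundles, fiber-preserving map, homotopy lifting, mapping degrees}

\begin{document}

\begin{abstract}
Let $f\colon E_1\to E_2$ be a map between circle bundles, where the base of $E_2$ is aspherical. Neofytidis, Sun, Tian, Wang and Wang showed that $f$ can be deformed to a fiber-preserving map as soon as it respects the fiber subgroups of the fundamental groups. We give a short proof. The projection of $f$ to the base of $E_2$ extends over the disc bundle bounded by $E_1$. Shrinking the discs to their centers gives a homotopy, and any lift of it starting at $f$ is the required deformation.

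We also include short derivations of their formula for the degrees of fiber-preserving maps and of their finiteness theorem for mapping degree sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For closed, connected, oriented manifolds $M$ and $N$ of equal dimension, write $D(M,N)\subset\Z$ for the set of degrees of all maps $M\to N$. When $M$ and $N$ are circle bundles, one would like to read this set off from the bases and the Euler classes. Neofytidis, Sun, Tian, Wang and Wang \cite{NSTWW} did so in many cases, by first deforming a map until it preserves fibers. The purpose of this note is a simpler proof of their deformation theorem.

\subsection{Fiber-preserving maps}
Let $p_i\colon E_i\to M_i$, $i=1,2$, be circle bundles. As in \cite{NSTWW}, a map $E_1\to E_2$ is {\em fiber-preserving} if the image of every fiber lies in a fiber. The {\em fiber subgroup} of $\pi_1(E_i)$ is generated by the fiber through the base point. The following is due to Waldhausen \cite{Wal} for self-maps and to Rong \cite{Ro} in general; see the account in \cite{NSTWW}.

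\begin{thmx}\label{classical}
A map between circle bundles over closed aspherical surfaces that carries fiber subgroup into fiber subgroup is homotopic to a fiber-preserving map.
\end{thmx}

The main theorem of \cite{NSTWW}, also presented in the survey \cite{Ne2}, removes the restriction on the dimension. We prove it in the form below, which contains both \cite[Theorem 1.1]{NSTWW} and its version for CW-complexes \cite[Theorem 2.2]{NSTWW}. No orientations are needed.

\begin{thm}\label{main}
For $i=1,2$, let $p_i\colon E_i\to M_i$ be a circle bundle whose base is a connected CW-complex or a closed connected topological manifold. Suppose that $M_2$ is aspherical. Then every map $f\colon E_1\to E_2$ for which $f_*$ carries the fiber subgroup of $\pi_1(E_1)$ into that of $\pi_1(E_2)$ is homotopic to a fiber-preserving map.
\end{thm}

\noindent{\bf Remark 1.}
The proof in \cite{NSTWW} builds a fiber-preserving map that induces $f_*$. After a degenerate case is set aside, $E_1$ is extended over a $K(\pi_1(M_1),1)$, and $f_*$ is factored through a pull-back and a finite cover. Two bundles are then identified through the Euler classes of central extensions, and a remaining automorphism is realized by a gauge transformation. None of these steps occurs below. Whether $f$ preserves fibers depends only on $p_2\circ f$, so we deform that map and let the homotopy lifting property do the rest.

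\smallskip

\noindent{\bf Remark 2.}
The closest earlier argument we know is that of Neofytidis \cite[Section 3.3]{Ne1}, for self-maps of non-zero degree when the base has hyperbolic fundamental group. It also works with $p_2\circ f$, which it factors through $p_1$ up to homotopy by looking at fundamental groups. The same factorization, for maps to a torus, is in \cite[Section 4]{Zh}, and fiber-preserving representatives have long been used in the Nielsen theory of solvmanifolds \cite{Mc}. That route can be made to give Theorem \ref{main} too, as Remark 3 explains. Our proof dispenses with its main input, the classification of maps into aspherical spaces. What remains is a single cell-by-cell extension, a classical technique (compare \cite[Lemma 4.7]{Ha}). Our contribution is only the observation that, applied to the disc bundle of $E_1$, it proves the whole theorem.

\subsection{Applications}
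Now let $M_1,M_2$ be closed, connected, oriented $n$-manifolds, and let $E_i\to M_i$ be oriented, with Euler class $e_i\in H^2(M_i;\Z)$. Denote by $D_{FP}(E_1,E_2)$ the set of degrees of fiber-preserving maps. Averaging makes such a map linear on each fiber (Proposition \ref{linear}), and this leads quickly to two further results of \cite{NSTWW}.

\begin{thm}[{\cite[Theorem 1.2]{NSTWW}}]\label{degrees}
In this setting,
\[
D_{FP}(E_1,E_2)=\{k\cdot\deg(g)\mid k\in\Z,\ g\colon M_1\to M_2,\ g^*e_2=ke_1\}.
\]
\end{thm}

The value $0$, listed separately in \cite{NSTWW}, comes from $k=0$ and constant $g$.

\begin{thm}[{\cite[Theorem 1.3]{NSTWW}}]\label{finite}
If moreover $M_2$ is hyperbolic and $e_2$ has infinite order, then $D(E_1,E_2)$ is finite.
\end{thm}

The realization of finite sets as mapping degree sets \cite[Theorems 1.4 and 1.5]{NSTWW} is a further application, which needs special base manifolds. We do not revisit it.

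\section{Fiber-preserving: from the disc bundle to a homotopy}\label{s:main}

This section contains the entire proof of Theorem \ref{main}. Asphericity of $M_2$ means that every map $S^j\to M_2$ with $j\ge2$ extends over the ball $D^{j+1}$. From bundle theory we need two textbook facts.

\begin{thm}\label{basic}\
\begin{enumerate}
\item[(i)] A fiber bundle over a closed ball is trivial \cite[Section 11]{St}.
\item[(ii)] Let $p\colon E\to M$ be a fiber bundle over a paracompact Hausdorff space, such as a manifold or a CW-complex. For any map $f\colon X\to E$ and any homotopy $h_t\colon X\to M$ with $h_0=p\circ f$, there is a homotopy $f_t\colon X\to E$ with $f_0=f$ and $p\circ f_t=h_t$ \cite[Section 2.7]{Sp}.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Put $h=p_2\circ f\colon E_1\to M_2$. By hypothesis, $h$ is null-homotopic on the fiber through the base point. Since $M_1$ is path-connected, $h$ is null-homotopic on every fiber. Assume first that $M_1$ is a CW-complex.

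\smallskip

\noindent{\bf Step I.} {\em Filling in the fibers.}
Let $W$ be the quotient of $E_1\times[0,1]$ in which each fiber of $E_1\times\{1\}$ is collapsed to a point. This is a $D^2$-bundle over $M_1$ with boundary circle bundle $E_1=E_1\times\{0\}$. We extend $h$ to a map $H\colon W\to M_2$ by induction over the skeleta of $M_1$.

Pulled back by the characteristic map of a $j$-cell, $E_1$ becomes $D^j\times S^1$ by Theorem \ref{basic}~(i), and so $W$ becomes $D^j\times D^2$. Here $H$ is prescribed on $D^j\times S^1$ by $h$, and on $\partial D^j\times D^2$ by induction. So we have to extend a map from the sphere
\[
(D^j\times S^1)\cup(\partial D^j\times D^2)=\partial(D^j\times D^2)\cong S^{j+1}
\]
over the ball $D^j\times D^2$. For $j=0$ this is possible because $h$ is null-homotopic on fibers. For $j\ge1$ it is possible because $M_2$ is aspherical. These extensions define $H$.\footnote{The characteristic maps form a quotient map $q\colon\bigsqcup D^j\to M_1$. Over a trivializing open set, $q^*W\to W$ is the product of $q$ with the identity of the compact space $D^2$, so it is a quotient map too. Hence $H$ is continuous. The same applies over each skeleton.}

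\smallskip

\noindent{\bf Step II.} {\em Shrinking and lifting.}
The homotopy $h_t(x)=H([x,t])$ starts at $p_2\circ f$, and $h_1$ is constant on each fiber of $E_1$. By Theorem \ref{basic}~(ii) it lifts to a homotopy $f_t\colon E_1\to E_2$ with $f_0=f$. Then $p_2\circ f_1=h_1$ is constant on each fiber, that is, $f_1$ is fiber-preserving.

\smallskip

Finally, a closed connected topological manifold $M_1$, triangulable or not, is a retract of a finite connected complex $X$ \cite[Corollaries A.8 and A.9]{Ha}. A retraction $r\colon X\to M_1$ is covered by a retraction $\tilde r\colon r^*E_1\to E_1$ that maps fibers to fibers. Apply the above to $f\circ\tilde r$ and restrict the homotopy to $E_1$.
\end{proof}

The fiber of $p_2$ played no role, so the theorem holds for an arbitrary fiber bundle $E_2$ over $M_2$.

\smallskip

\noindent{\bf Remark 3.}
For comparison, here is the argument of \cite{Ne1} carried over to the present generality. By the homotopy exact sequence, $(p_1)_*$ is onto and its kernel is the fiber subgroup, so $h_*=\phi\circ(p_1)_*$ for a homomorphism $\phi\colon\pi_1(M_1)\to\pi_1(M_2)$. Based homotopy classes of maps from a connected CW-complex to an aspherical space correspond bijectively to homomorphisms of fundamental groups \cite[Proposition 1B.9]{Ha}. The existence half, applied to a CW model of $M_1$, gives a map $g$ with $g_*=\phi$. The uniqueness half, applied to a CW model of $E_1$, gives $h\simeq g\circ p_1$. This homotopy is then lifted as in Step II.

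Each of the two halves is itself proved by an induction over cells like that of Step I. The disc bundle produces $g$ and the homotopy together in one induction, with no exact sequence, no homomorphism to realize, and no cell structure on $E_1$.

\section{Degrees of fiber-preserving maps}

Here we prove Theorem \ref{degrees}. From now on the bundles are oriented. Since the rotation group is homotopy equivalent, by inclusion, to the group of orientation-preserving homeomorphisms of the circle \cite[Section 4]{Gh}, we may regard them as principal $\R/\Z$-bundles. We write $x+t$ for the action of $t\in\R$. A map $F\colon E_1\to E_2$ has {\em weight} $k\in\Z$ if
\[
F(x+t)=F(x)+kt\qquad\text{for all } x\in E_1,\ t\in\R.
\]
For self-maps of principal torus bundles that are invertible on the homology of the fiber, the next statement is \cite[Proposition 4.9]{Zh}. We obtain it from the standard device of averaging a cocycle over a compact group.

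\begin{prop}\label{linear}
Let $f\colon E_1\to E_2$ be a fiber-preserving map that covers $g\colon M_1\to M_2$ and has degree $k$ on the fibers. Then $f$ is homotopic, through maps covering $g$, to a map of weight $k$.
\end{prop}

\begin{proof}
The points $f(x+t)$ and $f(x)$ lie in one fiber. Their difference is a map $E_1\times\R\to\R/\Z$ that vanishes at $t=0$, so it has a unique continuous lift $u\colon E_1\times\R\to\R$ with $u(x,0)=0$. Then $u(x,1)=k$, and uniqueness of path lifting gives
\[
u(x,s+t)=u(x,s)+u(x+s,t).
\]
In particular $u(x,s+1)=u(x,s)+k$. Hence $m(x)=\int_0^1u(x,t)\,dt$ satisfies
\[
u(x,s)+m(x+s)=\int_s^{s+1}u(x,t)\,dt=m(x)+ks.
\]
As $f(x+s)=f(x)+u(x,s)$, this says that $F(x)=f(x)+m(x)$ has weight $k$. The homotopy is $f(x)+\tau m(x)$, $0\le\tau\le1$.
\end{proof}

Thus, for oriented bundles, the map in Theorem \ref{main} can be chosen to be a covering on every fiber or constant on every fiber, like the map constructed in \cite{NSTWW}.

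\begin{proof}[Proof of Theorem \ref{degrees}]
A fiber-preserving map that covers $g$ and has degree $k$ on the fibers has degree $k\cdot\deg(g)$, by naturality of the isomorphism $H_{n+1}(E_i)\cong H_n(M_i;H_1(S^1))$. By Proposition \ref{linear}, it remains to show that $g$ is covered by a map of weight $k$ exactly when $g^*e_2=ke_1$.

This criterion is known; compare \cite[Section 6]{GOR} and \cite[Example 1.4]{Ne1}. Let $L_i$ be the Hermitian line bundle with unit circle bundle $E_i$. The rule $x^{\otimes k}\mapsto F(x)$ identifies maps $F$ of weight $k$ covering $g$ with unitary isomorphisms $L_1^{\otimes k}\to g^*L_2$, where negative powers are powers of the dual. Line bundles are classified by their first Chern class, which is additive under tensor products \cite[Chapter 17]{Hu}. Since $c_1(L_i)=e_i$, such an isomorphism exists if and only if $ke_1=g^*e_2$.
\end{proof}

\section{Application: finiteness of mapping degree sets}

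We follow the plan of \cite[Section 4]{NSTWW}, except that one estimate bounds both factors of $k\cdot\deg(g)$. In a hyperbolic manifold, every singular cycle is homologous to its geodesic straightening, and for $j\ge2$ the volumes of geodesic $j$-simplices are bounded by a constant $v_j$ \cite[Section 6.1]{Th}. So if $M_2$ is closed hyperbolic, $\omega$ is a closed $j$-form on $M_2$, and $z=\sum a_l\sigma_l$ is a singular $j$-cycle in $M_1$, then
\begin{equation}\label{straight}
|\langle g^*[\omega],[z]\rangle|\le v_j\,\|\omega\|_\infty\sum|a_l|
\qquad\text{for every map } g\colon M_1\to M_2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $f\colon E_1\to E_2$ have non-zero degree. The image of $(p_2\circ f)_*$ has finite index in $\pi_1(M_2)$. It is therefore the fundamental group of a closed hyperbolic manifold, and has trivial center \cite{Ra}. The fiber subgroup of $\pi_1(E_1)$ is central, so $f_*$ carries it into $\ker(p_2)_*$, which is the fiber subgroup of $\pi_1(E_2)$. By Theorems \ref{main} and \ref{degrees},
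\[
\deg(f)=k\cdot\deg(g)\quad\text{and}\quad g^*e_2=ke_1
\]
for some $k\in\Z$ and $g\colon M_1\to M_2$.

Inequality \eqref{straight}, for the volume form of $M_2$ and a fundamental cycle of $M_1$, bounds $|\deg(g)|$ independently of $f$. Since $\deg(g)\ne0$, the map $g^*$ is injective on real cohomology, so $e_1$ has infinite order. Fix an integral $2$-cycle $z$, depending only on $e_1$, with $\langle e_1,[z]\rangle\ne0$. Then
\[
|k|\le|\langle ke_1,[z]\rangle|=|\langle g^*e_2,[z]\rangle|,
\]
and \eqref{straight}, for a $2$-form representing $e_2$, bounds this independently of $f$ as well.
\end{proof}

\begin{thebibliography}{NSTWW}

\bibitem[Gh]{Gh} \'E. Ghys, {\em Groups acting on the circle}, Enseign. Math. (2) {\bf 47} (2001), 329--407.

\bibitem[GOR]{GOR} A. Gogolev, P. Ontaneda and F. Rodriguez Hertz, {\em New partially hyperbolic dynamical systems I}, Acta Math. {\bf 215} (2015), 363--393.

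\bibitem[Ha]{Ha} A. Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Hu]{Hu} D. Husemoller, {\em Fibre Bundles}, 3rd ed., Graduate Texts in Mathematics 20, Springer, 1994.

\bibitem[Mc]{Mc} C. K. McCord, {\em Nielsen numbers and Lefschetz numbers on solvmanifolds}, Pacific J. Math. {\bf 147} (1991), 153--164.

\bibitem[Ne1]{Ne1} C. Neofytidis, {\em On a problem of Hopf for circle bundles over aspherical manifolds with hyperbolic fundamental groups}, arXiv:1712.03582.

\bibitem[Ne2]{Ne2} C. Neofytidis, {\em A topological interpretation of numbers}, arXiv:2607.26926.

\bibitem[NSTWW]{NSTWW} C. Neofytidis, H. Sun, Y. Tian, S. Wang and Z. Wang, {\em Maps between circle bundles: Fiber-preserving, Finiteness and Realization of mapping degree sets}, arXiv:2505.16285.

\bibitem[Ra]{Ra} J. G. Ratcliffe, {\em Foundations of Hyperbolic Manifolds}, Graduate Texts in Mathematics 149, Springer.

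\bibitem[Ro]{Ro} Y. Rong, {\em Maps between Seifert fibered spaces of infinite $\pi_1$}, Pacific J. Math. {\bf 160} (1993), 143--154.

\bibitem[Sp]{Sp} E. H. Spanier, {\em Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[St]{St} N. Steenrod, {\em The Topology of Fibre Bundles}, Princeton University Press, 1951.

\bibitem[Th]{Th} W. P. Thurston, {\em The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\bibitem[Wal]{Wal} F. Waldhausen, {\em Eine Klasse von $3$-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. {\bf 3} (1967), 308--333; {\bf 4} (1967), 87--117.

\bibitem[Zh]{Zh} D. Zhang, {\em Structural stability for fibrewise Anosov diffeomorphisms on principal torus bundles}, arXiv:2105.07118.

\end{thebibliography}

\end{document}
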